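\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumerate}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Rp}{\mathbb{R}_{\ge0}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\agents}{\mathcal{A}}
\newcommand{\goods}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\GD}{\mathcal{GD}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pdom}{\operatorname{pdom}}

\title{The Exact Price of Authority of Nash Welfare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much can an agent lose when divisible goods are allocated by maximizing Nash welfare rather than by a competitive equilibrium (CE)? Garg, Tao, and V\'egh showed that this \emph{price of authority} is at most $2$ for $\Sigma$-Gale-substitutes utilities, and asked about submodular and matching utilities.

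We identify the exact hypothesis behind their theorem. The \emph{cross-substitutes} utilities strictly contain the $\Sigma$-Gale-substitutes, and they form the unique maximal class that contains the bounded linear utilities and admits the factor $2$. On this class we prove the tight bound $2-\beta$, where $\beta$ is the agent's share of the total budget. More generally, every class of concave utilities containing the bounded linear ones has price of authority exactly $1+\tau$, where $\tau$ is a parameter defined through the demands of a single agent.

We also determine the loss in markets with $n$ agents and equal budgets. For matching utilities, the setting of Hylland and Zeckhauser, it is $\Theta(2^{\sqrt{\log_2 n}})$. For submodular utilities it is exactly $1+\lfloor n^2/4\rfloor/n$, the same as for arbitrary concave utilities. Finally, no allocation rule improves on the constant $2$ for cross-substitutes, or on the linear growth for concave utilities.
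\end{abstract}

\section{Introduction}
We consider a Fisher market in which a set $\goods$ of divisible goods is shared by a set $\agents$ of $n$ agents. Agent $i$ has a budget $b_i>0$ and a concave, non-decreasing utility function $u_i$ with $u_i(0)=0$.\footnote{Formal definitions are collected in Section~\ref{sec:prelim}.} There are two standard ways to allocate the goods. At a \emph{competitive equilibrium} (CE), the agents buy optimal bundles at prices that clear the market. Alternatively, a central authority can maximize the \emph{Nash welfare} $\prod_i u_i(y_i)^{b_i}$ \citep{Nash50}.

For homogeneous utilities, the outcomes agree \citep{EG59,Eis61}. Without homogeneity, Nash welfare is still maximized by a convex program, but equilibria may be numerous and are PPAD-hard to find even for separable piecewise linear utilities \citep{CT09,VY11}. It is therefore natural to ask what an agent gives up by accepting the authority's solution. For a CE allocation $(x_i)_{i\in\agents}$ and a Nash welfare maximizing allocation $(y_i)_{i\in\agents}$, we write throughout
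\[
r_i=\frac{u_i(x_i)}{u_i(y_i)}\,.
\]
The main theorem of \citet[Theorem 1.3]{GTV25} states that $r_i\le2$ if all utilities are \emph{$\Sigma$-Gale-substitutes}, a class that includes the separable utilities. They call this a \emph{price of authority} bound. They also prove it for generalized network utilities at \emph{thrifty} equilibria, where agents buy cheapest optimal bundles, and they give a market with other concave utilities in which $r_i=\Omega(n^{1/4})$. They ask whether the bound for thrifty equilibria extends to submodular utilities and to matching utilities, and whether all weak gross substitutes (WGS) utilities are Gale-substitutes.

In this paper, we find a necessary and sufficient condition for the factor $2$, determine the correct factor when the condition fails, and answer these three questions.

\subsection{Our contributions}
The \emph{Gale demand} at prices $q$ and budget $b$ consists of the bundles maximizing $b\ln u(y)-\pr{q}{y}$. The Gale-substitutes property compares Gale demands with each other. Our condition instead compares a Gale demand with an ordinary demand. For $\theta\ge1$, we call $u$ \emph{$\theta$-cross-substitutes} if
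\begin{equation}\label{eq:cross}
\pr{(q-\theta p)^+}{y-x}\le0
\end{equation}
whenever $x$ is a demand at prices $p$ and $y$ is a Gale demand at prices $q$, for the same budget. For $\theta=1$ we simply say \emph{cross-substitutes}. In words, if the goods with $q_j>p_j$ are weighted by their price increases, then the Gale demand contains no more of them than the ordinary demand does.

Our first result weakens the hypothesis of the theorem of Garg, Tao, and V\'egh and sharpens its conclusion. It places no restriction on the utility function of the agent who receives the guarantee.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Let $i\in\agents$ and $\beta=b_i/\sum_kb_k$. If the utility functions of all agents other than $i$ are cross-substitutes, then $r_i\le2-\beta$ for every CE and every Nash welfare maximizing allocation. The bound is attained for every $\beta\in(0,1)$.
\end{restatable}

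Our main result shows that \eqref{eq:cross} determines the price of authority. For a class $\U$ of utility functions, let $R(\U)$ be the supremum of $r_i$ over all markets with utilities from $\U$, all equilibria, and all agents. Let
\[
\tau(\U)=\inf\{\theta\ge1:\text{ every }u\in\U\text{ is $\theta$-cross-substitutes}\}\in[1,\infty]\,.
\]

\begin{restatable}{theorem}{thmexact}\label{thm:exact}
For every class $\U$ that contains the bounded linear utilities,
\[
R(\U)=1+\tau(\U)\,.
\]
In particular, $R(\U)\le2$ if and only if every $u\in\U$ is cross-substitutes. The same holds if $R$ is defined using only thrifty equilibria and \eqref{eq:cross} is required only for thrifty bundles $x$. In both versions, markets with equal budgets suffice for the lower bound.
\end{restatable}

Thus a single utility function that violates the condition, combined with bounded linear utilities, already breaks the factor $2$. The formula is not only a dichotomy between $2$ and $\infty$: every value in $[2,\infty)$ occurs (Example~\ref{ex:tau}).

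\paragraph{Examples of cross-substitute utilities}
The condition covers both classes for which the factor $2$ was known, as well as new ones.

\begin{restatable}{theorem}{thmclasses}\label{thm:classes}
The following utility functions are $\theta$-cross-substitutes for every $\theta\ge1$:
\begin{enumerate}[(i)]\setlength\itemsep{0em}
\item separable utilities;
\item $\Sigma$-Gale-substitutes utilities;
\item strictly increasing WGS utilities with normal demand;
\item $f\circ u$, where $u$ is $\theta$-cross-substitutes for every $\theta\ge1$, and $f:\Rp\to\Rp$ is continuous, concave and strictly increasing with $f(0)=0$.
\end{enumerate}
Moreover, piecewise linear Gale-substitutes utilities satisfy \eqref{eq:cross} for all $\theta\ge1$ and all thrifty $x$.
\end{restatable}

The last statement applies to generalized network utilities, which are piecewise linear and Gale-substitutes \citep[Theorem 1.5]{GTV25}. Example~\ref{ex:strict} gives a utility function in (iii) that is not Gale-substitutes. Hence our class is strictly larger, and WGS does not imply Gale-substitutes. Normality cannot be dropped from (iii): Example~\ref{ex:wgs} has only WGS utilities and $r_i=\Omega(\sqrt n)$.

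\paragraph{Beyond cross-substitutes}
When the price of authority is infinite, we ask how the loss grows with $n$. Submodularity turns out to give no protection at all.

\begin{restatable}{theorem}{thmgeneral}\label{thm:general}
In every market with $n\ge2$ agents and equal budgets, $r_i\le1+\lfloor n^2/4\rfloor/n$. This bound is best possible for every $n$, even for submodular utilities and thrifty equilibria.
\end{restatable}

Matching utilities behave quite differently. Here the comparison is between the equilibria of \citet{HZ79} and the Nash bargaining solution with disagreement point zero. The loss is unbounded but subpolynomial, and we determine it up to a constant factor.

\begin{restatable}{theorem}{thmmatching}\label{thm:matching}
In every market with $n\ge2$ agents, equal budgets and matching utilities,
\[
r_i\le8\cdot2^{\sqrt{\log_2n}}\,.
\]
For every $n\ge2^{16}$, there is such a market with $n$ goods of unit supply, a thrifty CE, and an agent with $r_i\ge\frac18\cdot2^{\sqrt{\log_2n}}$.
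\end{restatable}

Finally, one could hope to do better with an allocation rule other than Nash welfare. \citet[Remark 1.7]{GTV25} observed that guarantees arbitrarily close to $1$ are impossible. In fact, Nash welfare is asymptotically optimal for cross-substitutes, and optimal up to a constant factor for concave utilities.

\begin{restatable}{theorem}{thmrules}\label{thm:rules}
For each of the following values of $\gamma$, there is a market with $n$ agents and equal budgets in which every allocation gives some agent at most $\gamma$ times her utility at some thrifty CE:
\begin{enumerate}[(i)]\setlength\itemsep{0em}
\item $\gamma=\frac12+\frac1{2n}$, with bounded linear utilities, for every $n$;
\item $\gamma=30/n$, with concave utilities, for every $n\ge6$ divisible by $3$.
\end{enumerate}
\end{restatable}

\subsection{Related work}
The closest work is that of \citet{GTV25}; we cite its statements by their numbers in the arXiv version. We follow their strategy of showing that the dual prices of the Nash welfare program lie below the equilibrium prices. Condition~\eqref{eq:cross} with $\theta=1$ is a single-agent form of an inequality in their proof, and Section~\ref{sec:classes} reuses their arguments. The necessity of the condition, the formula $1+\tau$, and the dependence on $\beta$ are new; their Example~5.3 already attains $2-1/n$. Gale demands were studied earlier by \citet{NS18} and \citet{GHV23}.

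Theorem~\ref{thm:exact} is in the spirit of the maximal domain theorem of \citet{GS99}, which concerns gross substitutes and the existence of equilibria with indivisible goods. Utilities with gross substitutes and normal demand were studied by \citet{CCT25} in connection with proportional response dynamics.

For matching markets, Nash bargaining was proposed as a tractable alternative to the Hylland--Zeckhauser scheme by \citet{HV22}, and \citet{TV24} showed that it is envy-free up to a factor $2$. Exact Hylland--Zeckhauser equilibria are FIXP-complete to compute \citep{LTY26}. A growth rate of the form $2^{\Theta(\sqrt{\log n})}$ was found earlier by \citet{ACGH20} for a different quantity: the factor by which an agent's utility under Nash bargaining can drop when other agents leave. They bound it between $\Omega(2^{\sqrt{\log n}/2})$ and $O(2^{2\sqrt{\log n}})$. Their result suggested the scale in Theorem~\ref{thm:matching}, although our proofs do not use it.

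\paragraph{Overview}
Section~\ref{sec:prelim} fixes the model. Sections~\ref{sec:guarantee} and~\ref{sec:exact} prove Theorems~\ref{thm:main} and~\ref{thm:exact}, and Section~\ref{sec:classes} proves Theorem~\ref{thm:classes}. Section~\ref{sec:general} treats general and submodular utilities, and Section~\ref{sec:matching} treats matching utilities. Appendix~\ref{sec:rules} proves Theorem~\ref{thm:rules}, and Appendix~\ref{sec:examples} contains further examples.

\section{Models and definitions}\label{sec:prelim}
For vectors, $\vee$, $\wedge$, and $(\cdot)^+$ denote the coordinatewise maximum, minimum, and positive part. We write $e_j$ for a unit vector and $\one$ for the all-ones vector. For $S\subseteq\agents$, let $b(S)=\sum_{i\in S}b_i$ and $x_S=\sum_{i\in S}x_i$, and let $B=b(\agents)$.

\subsection{Utility functions}
A \emph{utility function} is a continuous, concave, non-decreasing function $u:\Rp^\goods\to\Rp$ with $u(0)=0$ that is not identically zero. It is then positive on all strictly positive bundles. We call $u$
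\begin{itemize}\setlength\itemsep{0em}
\item \emph{separable} if $u(w)=\sum_jv_j(w_j)$;
\item \emph{bounded linear} if $u(w)=\sum_j\min\{v_jw_j,\ell_j\}$, where $\ell_j=\infty$ is allowed;
\item \emph{piecewise linear} if it is the minimum of finitely many affine functions;
\item \emph{submodular} if $u(w)+u(w')\ge u(w\vee w')+u(w\wedge w')$ for all $w,w'$;
\item a \emph{matching utility} if $u(w)=\max\{\pr vz:0\le z\le w,\ \sum_jz_j\le1\}$ for some $v\ge0$.
\end{itemize}
For prices $p,q\ge0$ and a budget $b>0$, the \emph{demand} and the \emph{Gale demand} are the possibly empty sets
\[
\D^u(p,b)=\arg\max_{w\ge0}\{u(w):\pr pw\le b\}\,,\qquad
\GD^u(q,b)=\arg\max_{w\ge0}\ b\ln u(w)-\pr qw\,.
\]
We omit $u$ when it is clear. A bundle in $\D(p,b)$ is \emph{thrifty} if it has minimum cost in this set. Both sets are unchanged if prices and budget are scaled by a common factor. Adding the optimality inequalities for $y\in\GD(q,b)$ and $y'\in\GD(q',b)$ gives
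\begin{equation}\label{eq:mono}
\pr{q-q'}{y-y'}\le0\,.
\end{equation}

We use the optimality condition for Gale demands in the following form.
\begin{lemma}\label{lem:gale}
We have $y\in\GD(q,b)$ if and only if $u(y)>0$ and
\begin{equation}\label{eq:gale}
b\left(\frac{u(w)}{u(y)}-1\right)\le\pr q{w-y}\qquad\text{for all }w\ge0\,.
\end{equation}
In particular, taking $w=0$, every $y\in\GD(q,b)$ satisfies $\pr qy\le b$.
\end{lemma}
\begin{proof}
Sufficiency follows from $\ln t\le t-1$. For necessity, compare $y$ with $y+t(w-y)$ for $t\in(0,1)$. By concavity, $b\ln\bigl(1+t(u(w)/u(y)-1)\bigr)\le t\pr q{w-y}$. Divide by $t$ and let $t\to0$.
\end{proof}

\subsection{Competitive equilibrium and Nash welfare}
In a \emph{market}, good $j$ has supply $s_j>0$; a change of units makes all supplies $1$. An \emph{allocation} is a family of bundles with $x_\agents\le s$. It forms a \emph{competitive equilibrium} with prices $p\ge0$ if $x_i\in\D^{u_i}(p,b_i)$ for all $i$, and all goods of positive price are fully allocated. Then $\pr ps\le B$. The equilibrium is \emph{thrifty} if every $x_i$ is thrifty.

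An allocation $y$ \emph{maximizes Nash welfare} if it maximizes $\sum_ib_i\ln u_i(y_i)$. A maximizer exists by compactness. Since supplies are positive, Slater's condition holds. By Lagrangian duality, an allocation $y$ is a maximizer if and only if there are \emph{Gale prices} $q\ge0$ such that $y_i\in\GD^{u_i}(q,b_i)$ for all $i$, and all goods with $q_j>0$ are fully allocated. Summing \eqref{eq:gale} with $w=x_i$ over the agents gives
\begin{equation}\label{eq:sum}
\sum_{i\in\agents}b_ir_i\le B\,.
\end{equation}

\subsection{Cross-substitute utilities}
\begin{definition}\label{def:cross}
Let $\theta\ge1$. A bundle $x\in\D^u(p,b)$ is \emph{$\theta$-dominant} (at $p$ and $b$) if \eqref{eq:cross} holds for all $q\ge0$ and all $y\in\GD^u(q,b)$. The function $u$ is \emph{$\theta$-cross-substitutes} if every bundle of every set $\D^u(p,b)$ is $\theta$-dominant.
\end{definition}

A market \emph{has utilities from $\U$} if each agent applies some function from $\U$ to some of the goods and ignores the rest. Supplies and budgets are arbitrary. Ignored goods do not affect Definition~\ref{def:cross}, because a Gale demand contains no ignored good with $q_j>0$.

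\section{Agent-wise utility guarantee}\label{sec:guarantee}
We prove a stronger form of Theorem~\ref{thm:main}, which applies to groups of agents and to every $\theta$. The idea is to compare the Nash welfare optimum with that of a smaller market, in which the group has left and taken its equilibrium bundles along.

\begin{lemma}\label{lem:group}
Let $(x,p)$ be a CE, let $\emptyset\ne S\subseteq\agents$, and let $\beta=b(S)/B$. If $x_k$ is $\theta$-dominant for every $k\notin S$, then
\[
\frac1{b(S)}\sum_{i\in S}b_ir_i\le1+\frac{\theta(1-\beta)}{1-\beta+\theta\beta}\le1+\theta\,.
\]
\end{lemma}
\begin{proof}
Let $T=\agents\setminus S$. By \eqref{eq:sum}, we may assume $T\ne\emptyset$. Let $y$ maximize Nash welfare, with Gale prices $q$, and put $a=\pr q{y_T-x_T}$. By \eqref{eq:gale} and $\pr q{x_\agents}\le\pr q{y_\agents}$,
\begin{equation}\label{eq:a}
\sum_{i\in S}b_i(r_i-1)\le\pr q{x_S-y_S}\le a\,.
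\end{equation}

For $\varepsilon>0$, consider the market with agents $T$ and supply $x_T+\varepsilon\one$. Let $y'$ maximize its Nash welfare, with Gale prices $q'$. Goods with $q'_j>0$ are fully allocated, so dominance gives
\[
0\ge\sum_{k\in T}\pr{(q'-\theta p)^+}{y'_k-x_k}=\varepsilon\pr{(q'-\theta p)^+}{\one}\,.
\]
Hence $q'\le\theta p$. Let $\sigma_k=u_k(y'_k)/u_k(y_k)$. Applying \eqref{eq:gale} first at $y_k$ and then at $y'_k$, we get
\begin{align*}
\sum_{k\in T}b_k\sigma_k&\le b(T)+\pr q{y'_T-y_T}\le b(T)-a+\varepsilon\pr q\one\,,\\
\sum_{k\in T}\frac{b_k}{\sigma_k}&\le b(T)+\pr{q'}{y_T-y'_T}\le b(T)+\pr{q'}{s-x_T}\le b(T)+\theta b(S)\,.
\end{align*}
The last step uses $q'\le\theta p$, $s-x_T\ge0$, and $\pr p{s-x_T}=\pr p{x_S}\le b(S)$. By Cauchy--Schwarz, the product of the two left-hand sides is at least $b(T)^2$. Letting $\varepsilon\to0$,
\[
a\le b(T)-\frac{b(T)^2}{b(T)+\theta b(S)}=\frac{\theta\,b(S)\,b(T)}{b(T)+\theta b(S)}\,.
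\]
Together with \eqref{eq:a}, this proves the lemma.
\end{proof}

\thmmain*
\begin{proof}
Apply Lemma~\ref{lem:group} with $S=\{i\}$ and $\theta=1$. For tightness, take two goods of unit supply, budgets $\beta$ and $1-\beta$, and the separable utilities
\[
u_1(w)=\min\{w_1,1\}+\tfrac{1-\beta}{\beta}\,w_2\,,\qquad u_2(w)=w_2\,.
\]
These are cross-substitutes by Theorem~\ref{thm:classes}(i). The allocation $y_1=e_1$, $y_2=e_2$ has Gale prices $(0,1-\beta)$. The prices $(0,1)$ support a CE with $x_1=(1,\beta)$. Thus $r_1=2-\beta$.
\end{proof}

\section{The price of authority of a class}\label{sec:exact}
To prove the lower bound in Theorem~\ref{thm:exact}, we must turn a violation of \eqref{eq:cross} by one agent into a whole market. We first put the violation into a convenient form.

\begin{lemma}\label{lem:localize}
Suppose $x\in\D(p,1)$ is not $\theta$-dominant. Then there are $q'\ge0$ and $y'\in\GD(q',1)$ such that
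\begin{enumerate}[(a)]\setlength\itemsep{0em}
\item $q'_j>0$ whenever $p_j>0$;
\item if $y'_j\le x_j$, then $q'_j=0$ or $q'_j<\theta p_j$;
\item $q'_g>\theta p_g$ for some good $g$. By (b), this good has $y'_g>x_g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $y\in\GD(q,1)$ violating \eqref{eq:cross}, and let $\bar q=q\wedge\theta p$, so that $\pr{q-\bar q}{y-x}>0$. For $\eta\in(0,\frac12)$, define
\[
\ell=(1-2\eta)\bar q+\eta\theta p\,,\qquad h=q+\eta(\theta p+\one)\,,\qquad
L(w,r)=\ln u(w)-\pr r{w-x-\eta\one}\,,
\]
where $w$ ranges over the convex set $\{w\ge0:u(w)>0\}$ and $r$ over the box $\ell\le r\le h$. The function $L$ is continuous, concave in $w$, and affine in $r$, and the box is compact. Hence $\sup_w\min_rL=\min_r\sup_wL$ by the minimax theorem \citep{Sion58}. The supremum on the left is attained. Indeed, $h>0$ and $u$ grows at most linearly, so $L(w,h)\to-\infty$ as $\|w\|\to\infty$ or $u(w)\to0$. Thus $L$ has a saddle point $(y',q')$.

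Optimality in $w$ gives $y'\in\GD(q',1)$. Optimality in $r$ gives $q'_j=\ell_j$ whenever $y'_j\le x_j$. We have $\ell_j=0$ if $p_j=0$, and $0<\ell_j<\theta p_j$ otherwise. This proves (a) and (b).

Suppose (c) fails along a sequence $\eta\to0$. Then $\ell\le q'\le h\wedge\theta p$, so $q'\to\bar q$. Using the saddle point property, and then $h\ge q$ and $y\in\GD(q,1)$,
\[
L(y,q')\le L(y',q')\le L(y',h)\le\ln u(y)-\pr qy+\pr h{x+\eta\one}\,.
\]
In the limit, this reads $\pr{q-\bar q}{y-x}\le0$, a contradiction.
\end{proof}

\paragraph{Configurations}
Fix a class $\U$ containing the bounded linear utilities. A \emph{configuration} consists of finitely many goods, two price vectors $p,q\ge0$, and finitely many agents. Each agent $k$ has budget $1$, a utility function from $\U$, and bundles $x_k\in\D^{u_k}(p,1)$ and $y_k\in\GD^{u_k}(q,1)$. The \emph{excess} is $z=\sum_k(y_k-x_k)$. A good $j$ is \emph{settled} if
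\[
z_j=0\,,\qquad\text{or}\qquad z_j>0\text{ and }p_j=0\,,\qquad\text{or}\qquad z_j<0\text{ and }q_j=0\,.
\]
If all goods are settled, take the supply $s=\sum_kx_k\vee\sum_ky_k$. Then $(x,p)$ is a CE, and $y$ maximizes Nash welfare with Gale prices $q$. If some $s_j$ is zero, we first add an agent with utility $\min\{w_j,c\}$ and both bundles equal to $ce_j$, where $c>0$ satisfies $cp_j,cq_j\le1$.

For $t\ge0$, a \emph{$t$-source} is a configuration with a good $g$ such that $z_g>0$, $q_g>tp_g$, and all other goods are settled. Replicating all its agents gives a $t$-source with arbitrarily large $z_g$.

\begin{lemma}\label{lem:settle}
In either of the following cases, a good $j$ of a configuration can be settled by adding bounded linear agents, a replicated source if needed, and new goods. The excess of the other old goods does not change, and all new goods are settled.
\begin{enumerate}[(a)]\setlength\itemsep{0em}
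\item $z_j>0$ and $q_j>0$.
\item $z_j<0$ and $0<q_j\le tp_j$, and there is a $t$-source whose good $g$ has $p_g>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may assume $p_j>0$. For $0<d\le1/p_j$, add a new good $0$ with $p_0=1-p_jd$ and $q_0=0$, and an agent with utility $\min\{w_0,1\}+\varepsilon w_j$, where $\varepsilon=\min\{p_j,q_j\}$. Then $x=e_0+de_j$ is a demand, and $y=e_0$ is a Gale demand by \eqref{eq:gale}. This lowers $z_j$ by $d$ and leaves good $0$ settled. Finitely many such agents bring $z_j$ to $0$.

(b) Add the source on a disjoint set of goods. An agent with utility $q_jw_j+q_gw_g$ has the Gale demand $y=e_j/q_j$. She has the demand $x=e_g/p_g$, since $q_g/p_g>t\ge q_j/p_j$. Add enough such agents to make $z_j>0$, and replicate the source until $z_g>0$ again. Then settle $j$ and $g$ by (a).
\end{proof}

\thmexact*
\begin{proof}
Lemma~\ref{lem:group} gives $R(\U)\le1+\tau(\U)$. We prove the reverse inequality.

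Suppose first that some source has $p_g=0$. Add a new good $0$ with $p_0=q_0=0$, and an agent with utility $\min\{w_0,1\}+q_g\min\{w_g,z_g\}$ and bundles $x=e_0+z_ge_g$ and $y=e_0$. All goods are now settled, and her ratio is $1+q_gz_g$. By replicating the source beforehand, we get $R(\U)=\infty$. We may therefore assume that every source has $p_g>0$.

Let $T$ be the supremum of all $t$ for which a $t$-source exists. A single agent with utility $w_g$, and with $q_g=1$ and $p_g$ slightly above $1$, shows that $T\ge1$.

We claim that $R(\U)\ge1+T$. Take a $t$-source with $z_g>1/p_g$. Add a good $0$ with $p_0=q_0=0$, and an agent with utility $\min\{w_0,1\}+q_gw_g$ and bundles $x=e_0+e_g/p_g$ and $y=e_0$. Settle $g$ by Lemma~\ref{lem:settle}(a). In the resulting market, this agent has ratio $1+q_g/p_g>1+t$, which proves the claim.

It remains to show $\tau(\U)\le T$, and we may assume $T<\infty$. Suppose that some $u\in\U$ has a demand $x\in\D^u(p,b)$ that is not $T$-dominant. By scaling, assume $b=1$. Lemma~\ref{lem:localize} with $\theta=T$ gives a configuration with one agent, prices $p,q'$, and a good $g$ with $z_g>0$ and $q'_g>Tp_g$. Consider an unsettled good $j\ne g$.
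\begin{itemize}\setlength\itemsep{0em}
\item If $z_j>0$, then $p_j>0$ and hence $q'_j>0$. Lemma~\ref{lem:settle}(a) applies.
\item If $z_j<0$, then $0<q'_j<Tp_j$. A $(q'_j/p_j)$-source exists, so Lemma~\ref{lem:settle}(b) applies.
\end{itemize}
After settling these goods, we have a $t$-source for some $t>T$, a contradiction. Hence $R(\U)=1+\tau(\U)$.

Since \eqref{eq:cross} is continuous in $\theta$, we have $\tau(\U)=1$ exactly when every $u\in\U$ is cross-substitutes. All budgets in the construction equal $1$, and all demands of the auxiliary agents are thrifty. Moreover, Lemma~\ref{lem:group} only needs dominance of the equilibrium bundles. So the same proof, with thrifty $x_k$ required in configurations, gives the thrifty version.
\end{proof}

\section{Cross-substitute utilities}\label{sec:classes}
We first recall the classes in Theorem~\ref{thm:classes}. Let $\pdom(u)$ be the set of $q\ge0$ such that $b\ln u(w)-\pr qw$ is bounded above for some $b>0$. If $p\in\pdom(u)$ and $q\ge\varepsilon p$ for some $\varepsilon>0$, then $q\in\pdom(u)$. Following \citet{GTV25}, $u$ is \emph{Gale-substitutes} if (G1) and (G2) hold, and \emph{$\Sigma$-Gale-substitutes} if ($\Sigma$) holds as well.
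\begin{itemize}\setlength\itemsep{0em}
\item[(G1)] If $q\ge q'$ are in $\pdom(u)$ and $y\in\GD(q,b)$, then some $y'\in\GD(q',b)$ has $y'_j\le y_j$ whenever $q'_j=q_j$.
\item[(G2)] If $b\ge b'>0$ and $y\in\GD(q,b)$, then some $y'\in\GD(q,b')$ has $y'\le y$.
\item[($\Sigma$)] If $y\in\GD(0,b)$ and $q\ge0$, then some $y'\in\GD(q,b)$ has $y'\le y$.
\end{itemize}
The function $u$ is \emph{WGS} if (G1) holds with $\D$ in place of $\GD$ for all strictly positive prices. It has \emph{normal demand} if (G2) holds in the same sense. It is \emph{strictly increasing} if $u(w+te_j)>u(w)$ for all $j$ whenever $t>0$ and $u(w)>0$.

The next lemma reduces dominance to prices below $\theta p$. It is a single-agent version of the projection argument in \citet[Appendix B]{GTV25}.

\begin{lemma}\label{lem:local}
Let $x\in\D(p,b)$. Suppose that for all $\varepsilon>0$ and all $q'$ with $\varepsilon p\le q'\le\theta p$, some $y'\in\GD(q',b)$ has $y'_j\le x_j$ whenever $q'_j=\theta p_j$. Then $x$ is $\theta$-dominant.
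\end{lemma}
\begin{proof}
Let $y\in\GD(q,b)$ and $\varepsilon\in(0,1)$. Put $q'=(1-\varepsilon)(q\wedge\theta p)+\varepsilon\theta p$, and take $y'$ as in the hypothesis. Then $q-q'=(q-\theta p)^+-\varepsilon(\theta p-q)^+$, and $q'_j=\theta p_j$ whenever $q_j>\theta p_j$. By \eqref{eq:mono},
\[
\pr{(q-\theta p)^+}{y-x}\le\pr{(q-\theta p)^+}{y-y'}\le\varepsilon\pr{(\theta p-q)^+}{y-y'}\le\varepsilon\theta\pr py\,.
\]
Let $\varepsilon\to0$.
\end{proof}

\thmclasses*
\begin{proof}
Let $x\in\D(p,b)$ and $\theta\ge1$. By Lagrangian duality, there is $\lambda\ge0$ such that $x$ maximizes $u(w)-\lambda\pr pw$ and $\lambda\pr px=\lambda b$. Comparing with $w=0$ gives $\lambda b\le u(x)$.

(i) Let $y\in\GD(q,b)$ and $\mu=u(y)/b$. By \eqref{eq:gale}, $y$ maximizes $u(w)-\mu\pr qw$. Both maximization problems decompose over the goods. With $\kappa=\lambda/\mu$, adding the two optimality inequalities for good $j$ gives
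\[
(q_j-\kappa p_j)(y_j-x_j)\le0\,.
\]
If $\kappa\le\theta$, every term of \eqref{eq:cross} is therefore non-positive. Otherwise, let $c=1-\theta/\kappa>0$. Then $(q_j-\theta p_j)^+\le cq_j$ if $q_j\le\kappa p_j$, and $(q_j-\theta p_j)^+\ge cq_j$ if $q_j\ge\kappa p_j$. Hence
\[
\pr{(q-\theta p)^+}{y-x}\le c\pr q{y-x}\le cb\left(1-\frac{u(x)}{u(y)}\right)\le0\,,
\]
using \eqref{eq:gale} and $u(x)\ge\lambda b=\kappa u(y)\ge u(y)$.

(ii) We argue as in \citet[Lemma 5.2]{GTV25}. If $\lambda>0$, then \eqref{eq:gale} shows that $x\in\GD(p,b')$ for $b'=u(x)/\lambda\ge b$. Thus $x\in\GD(\theta p,\theta b')$, and (G2) gives $\bar y\in\GD(\theta p,b)$ with $\bar y\le x$. If $\lambda=0$, then $x\in\GD(0,b)$, and ($\Sigma$) gives such a $\bar y$. Applying (G1) to $\bar y$ verifies the hypothesis of Lemma~\ref{lem:local}.

For the final statement of the theorem, only the case $\lambda=0$ needs a new argument. Here $x$ maximizes $u$ and, being thrifty, minimizes $\pr pw$ subject to $u(w)\ge u(x)$. This is a linear program. By duality, $x$ maximizes $\nu u(w)-\pr pw$ for some $\nu\ge0$, and hence also for every larger $\nu$. So $x\in\GD(p,b')$ for some $b'\ge b$, and we conclude as before without ($\Sigma$).

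(iii) Since $u$ is strictly increasing and $x$ is optimal, $p>0$. Let $0<q'\le\theta p$. The set $\GD(q',b)$ is non-empty as $q'>0$. Take $y''$ in it, and let $b'=\pr{q'}{y''}\in(0,b]$. Since $x\in\D(\theta p,\theta b)$, normality gives $\bar x\in\D(\theta p,b')$ with $\bar x\le x$. The WGS property then gives $y'\in\D(q',b')$ with $y'_j\le x_j$ whenever $q'_j=\theta p_j$. The bundle $y'$ is at least as good as $y''$ and costs no more, so $y'\in\GD(q',b)$. Apply Lemma~\ref{lem:local}.

(iv) The functions $u$ and $f\circ u$ have the same demands. Let $y\in\GD^{f\circ u}(q,b)$, $t^*=u(y)$, and $\mu=f(t^*)/b$. By \eqref{eq:gale}, the pair $(t^*,y)$ maximizes $f(t)-\mu\pr qw$ over $t\ge0$ and $w\ge0$, subject to $t\le u(w)$. Let $c\ge0$ be a Lagrange multiplier for this constraint. Then $t^*$ maximizes $f(t)-ct$, so $c>0$ and $\sigma:=f(t^*)/(ct^*)\ge1$. Also, $y$ maximizes $cu(w)-\mu\pr qw$, which by \eqref{eq:gale} means that $y\in\GD^u(\sigma q,b)$. Since $u$ is $\sigma\theta$-cross-substitutes, $\pr{(\sigma q-\sigma\theta p)^+}{y-x}\le0$. Divide by $\sigma$.
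\end{proof}

\section{General and submodular utilities}\label{sec:general}
The upper bound combines \eqref{eq:sum} with an inequality from the price of anarchy proof of \citet[Section 3]{GTV25}.

\thmgeneral*
\begin{proof}
Let all budgets be $1$. Let $L=\{k:r_k<1\}$ and $m=|L|$. An agent $k\in L$ cannot afford $y_k$, but she can afford $y_k/\pr p{y_k}$. By concavity, $1/r_k\le\pr p{y_k}$. Hence $\sum_{k\in L}1/r_k\le\pr ps\le n$, and Cauchy--Schwarz gives $\sum_{k\in L}r_k\ge m^2/n$. By \eqref{eq:sum},
\[
\sum_{i\in\agents}(r_i-1)^+\le\sum_{k\in L}(1-r_k)\le\frac{m(n-m)}n\le\frac{\lfloor n^2/4\rfloor}n\,.
\]

For tightness, let $m=\lfloor n/2\rfloor$, $m'=n-m-1$, $\kappa=m/n$, and $0<\varepsilon<\kappa$. There are three goods, with
\[
s=(n,m',1)\,,\qquad p=(1,0,0)\,,\qquad q=(\kappa,\kappa-\varepsilon,0)\,;
\]
good $2$ is omitted if $m'=0$. The agents are as follows.
\[
\begin{array}{c|c|c|c}
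\text{number}&\text{utility}&x&y\\\hline
m&w_1&e_1&e_1/\kappa\\
m'&\min\{w_1+w_2,1\}+\varepsilon\min\{w_1,1\}&e_1&e_2\\
1&\kappa w_1+(\kappa-\varepsilon)\min\{w_2,m'\}+\min\{w_3,1\}&(1,m',1)&e_3
\end{array}
\]
Each utility is a sum of concave functions of non-negative linear forms, and is therefore submodular. Each $x$ is a thrifty demand at $p$. Each $y$ satisfies \eqref{eq:gale}; in the second row, this follows from $\min\{t,1\}-1\le(\kappa-\varepsilon)(t-1)$. Both allocations exhaust the supply. The last agent has ratio $1+m(n-m)/n-\varepsilon m'$, which tends to $1+\lfloor n^2/4\rfloor/n$ as $\varepsilon\to0$.
\end{proof}

\section{Matching utilities}\label{sec:matching}
In this section all budgets are $1$, and agent $i$ has a matching utility with values $v_{ij}$.

\thmmatching*

Both bounds come from the same picture. View good $j$ as the point $(p_j,q_j)$, and an agent as the line that expresses her equilibrium optimality condition. Up to a small shift, her goods in $y$ lie below this line and her goods in $x$ lie above it. We show that passing from the holders of a good in $y$ to its holders in $x$ increases the norm of the line by a factor of at most about $\sqrt2$. At norm $\rho$, such a step reduces the number of agents by a factor of order $\rho$. Reaching norm $2^K$ thus takes about $2^{K^2}$ agents.

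\subsection{The upper bound}
Scale the values so that $u_i(y_i)=1$, and let $q$ be Gale prices. Choose $z_i\le x_i$ attaining the maximum in the definition of $u_i(x_i)$. Then $z_i$ solves the linear program
\[
\max\Bigl\{\pr{v_i}z:z\ge0,\ \sum_jz_j\le1,\ \pr pz\le1\Bigr\}\,.
\]
Let $\alpha_i,\lambda_i\ge0$ be optimal dual variables. Thus $r_i=\alpha_i+\lambda_i$, and $v_{ij}\le\alpha_i+\lambda_ip_j$, with equality if $z_{ij}>0$. Further, $\sum_jz_{ij}=1$ if $\alpha_i>0$, and $\pr p{z_i}=1$ if $\lambda_i>0$. Define
\[
\rho_i=\sqrt{\alpha_i^2+\lambda_i^2}\,,\qquad h_j=\sqrt{1+p_j^2}\,,\qquad g_j=q_j/h_j\,.
\]

\begin{lemma}\label{lem:moment}
For every integer $k\ge1$,
\[
\sum_{i\in\agents}\Bigl(\bigl(\rho_i/\sqrt2-1\bigr)^+\Bigr)^{k+1}\le\sum_{j\in\goods}s_jq_jg_j^k\le\sum_{i\in\agents}\rho_i^k\,.
\]
\end{lemma}
\begin{proof}
We start with the right inequality. Suppose $y_{ij}>0$. For small $\varepsilon>0$ we have $u_i(y_i-\varepsilon e_j)\ge1-\varepsilon v_{ij}$, so \eqref{eq:gale} gives $q_j\le v_{ij}$. Therefore $q_j\le\alpha_i+\lambda_ip_j\le\rho_ih_j$, that is, $g_j\le\rho_i$. Since goods with $q_j>0$ are fully allocated and $\pr q{y_i}\le1$,
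\[
\sum_js_jq_jg_j^k=\sum_i\sum_jy_{ij}q_jg_j^k\le\sum_i\rho_i^k\,.
\]

For the left inequality, fix $i$ and drop it from the notation. Let $t_j=(\alpha+\lambda p_j)/h_j$. If $z_j>0$, then \eqref{eq:gale} with $w=e_j$ gives $\alpha+\lambda p_j=v_j\le1+q_j$, and so $t_j\le g_j+1$. We claim that there is a probability vector $\pi$ with
\begin{equation}\label{eq:pi}
\pi_j\le z_jh_j\ \text{ for all }j\,,\qquad\sum_j\pi_jt_j^2\ge\rho^2/2\,.
\end{equation}
Note that $\alpha+\lambda=r>0$. Suppose $\alpha\ge\lambda$. Then $\alpha>0$, so $\pi=z$ is a probability vector, and $\sum_j\pi_jp_j\le1$. For every $\xi\ge0$, we have $\frac{1-\xi^2}{1+\xi^2}-(1-\xi)=\frac{\xi(1-\xi)^2}{1+\xi^2}\ge0$. Consequently,
\[
\frac{(\alpha+\lambda\xi)^2}{1+\xi^2}
=\frac{\rho^2}2+\frac{\alpha^2-\lambda^2}2\cdot\frac{1-\xi^2}{1+\xi^2}+\frac{2\alpha\lambda\xi}{1+\xi^2}
\ge\frac{\rho^2}2+\frac{\alpha^2-\lambda^2}2(1-\xi)\,.
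\]
Averaging over $\xi=p_j$ with weights $\pi_j$ proves \eqref{eq:pi}. If $\lambda>\alpha$, then $\pi_j=z_jp_j$ is a probability vector. On its support, put $\xi_j=1/p_j$. Then $\sum_j\pi_j\xi_j\le1$ and $t_j^2=(\lambda+\alpha\xi_j)^2/(1+\xi_j^2)$, so the same calculation applies with $\alpha$ and $\lambda$ exchanged.

By \eqref{eq:pi} and Minkowski's inequality, $(\sum_j\pi_jg_j^2)^{1/2}\ge\rho/\sqrt2-1$. Since $k+1\ge2$, the power mean inequality gives
\[
\sum_jz_jq_jg_j^k=\sum_jz_jh_jg_j^{k+1}\ge\sum_j\pi_jg_j^{k+1}\ge\Bigl(\bigl(\rho/\sqrt2-1\bigr)^+\Bigr)^{k+1}\,.
\]
Sum over the agents and use $\sum_iz_{ij}\le s_j$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:matching}]
Let $N_k=(\frac1n\sum_i\rho_i^k)^{1/k}$. Since $\rho_i\le r_i$, inequality \eqref{eq:sum} gives $N_1\le1$. Lemma~\ref{lem:moment} and Minkowski's inequality give
\[
N_{k+1}\le\sqrt2\,\bigl(1+N_k^{k/(k+1)}\bigr)\,.
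\]
We show by induction that $N_k\le2^{(k+9)/4}$. Let $m=k+1\ge2$. We have $4^{-1/m}\le1-1/m$ by convexity, and $2^{(m+7)/4}\ge m$. Hence
\[
N_k^{k/m}\le2^{(m+8)(m-1)/(4m)}=2^{(m+7)/4}\,4^{-1/m}\le2^{(m+7)/4}-1\,,
\]
and so $N_m\le2^{(m+9)/4}$. Finally, let $\Lambda=\sqrt{\log_2n}$ and $k=\lceil2\Lambda\rceil$. Then
\[
r_i\le\sqrt2\,\rho_i\le\sqrt2\,n^{1/k}N_k\le2^{1/2}\cdot2^{\Lambda/2}\cdot2^{(2\Lambda+10)/4}=8\cdot2^\Lambda\,.\qedhere
\]
\end{proof}

\subsection{The lower bound}
\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:matching}]
Let $K=\lfloor\sqrt{\log_2n}\rfloor-1\ge3$. For $0\le k\le K$, put
\[
c_k=2^{k-1}+1\,,\qquad U_k=\prod_{l=k+1}^Kc_l^2\,.
\]
Thus $c_0=3/2$ and $U_K=1$. For $k\ge1$, we have $c_{k-1}=(c_k+1)/2$ and $U_{k-1}=c_k^2U_k$. The goods are as follows, where $k$ ranges over $1,\dots,K$.
\[
\begin{array}{c|ccc|ccc|c}
\text{good}&F_k&C_k&E_k&F_0&C_0&E_0&G\\\hline
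p&0&1&c_k&0&1&4&0\\
q&c_k/2&c_k&c_kc_{k-1}&1&3/2&3&0\\
\text{supply}&(c_k-1)U_k&U_k&U_k&9U_0/2&U_0&6U_0&1
\end{array}
\]
We identify a good with the bundle consisting of one unit of it. Each agent in the next table has value $q_j$ for the listed goods $j$, and value $0$ for all others. Again, $k$ ranges over $1,\dots,K$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
\text{number}&\text{goods}&x&y&(\alpha,\lambda)\\\hline
c_kU_k&F_k,C_k,E_k&(1-1/c_k)F_k+E_k/c_k&C_k/c_k&(c_k/2,\,c_k/2)\\
c_k(c_k-1)U_k/2&F_k,C_{k-1}&C_{k-1}&2F_k/c_k&(c_k/2,\,1/2)\\
c_kc_{k-1}U_k&E_k,C_{k-1}&C_{k-1}&E_k/(c_kc_{k-1})&(0,\,c_{k-1})\\\hline
3U_0/2&F_0,C_0,E_0&3F_0/4+E_0/4&2C_0/3&(1,\,1/2)\\
9U_0/2&F_0,C_0,E_0&3F_0/4+E_0/4&F_0&(1,\,1/2)\\
18U_0&E_0&E_0/4&E_0/3&(0,\,3/4)
\end{array}
\]
There is one further agent, who values $G$ at $1$, $C_K$ at $c_K+1$, and nothing else. She has $x=C_K$ and $y=G$. All supplies and numbers of agents are integers, since $c_k$ is an integer for $k\ge1$ and $U_0$ is even.

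\emph{Optimality of the bundles.} In each row, the listed goods satisfy $q_j=\alpha+\lambda p_j$. Hence $u(w)\le\alpha+\lambda\pr pw$ for every bundle $w$. The bundle $x$ costs $1$ and has utility $\alpha+\lambda$. Since $\lambda>0$, it is a thrifty demand. The bundle $y$ consists of $1/q_j\le1$ units of one listed good, so $u(y)=\pr qy=1$. As $u(w)\le\pr qw$ for all $w$, condition \eqref{eq:gale} holds. For the further agent, $C_K$ is clearly a thrifty demand. Her utility satisfies $u(w)\le1+c_Kw_{C_K}$, so $G$ is a Gale demand.

\emph{Market clearing.} In $x$, the first row consumes exactly the supplies of $F_k$ and $E_k$. The second and third rows together consume $c_k^2U_k=U_{k-1}$ units of $C_{k-1}$. The last three rows consume $9U_0/2$ units of $F_0$ and $6U_0$ units of $E_0$, and the further agent consumes $C_K$. Only the free good $G$ is unsold. In $y$, each row consumes exactly the supply of its good, and the further agent takes $G$. Thus $(x,p)$ is a thrifty CE and $y$ maximizes Nash welfare. The further agent has ratio
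\[
c_K+1>2^{K-1}>\tfrac18\cdot2^{\sqrt{\log_2n}}\,.
\]

\emph{Size.} Since $c_k\ge2$ for $k\ge1$, the number of agents is
\[
1+\sum_{k=1}^K(c_kU_k+U_{k-1})+24U_0\le1+\frac32\cdot\frac43\,U_0+24U_0\le27U_0\,.
\]
Also $\prod_{k\ge1}(1+2^{1-k})\le3\sqrt e<5$, so $U_0\le25\cdot2^{K(K-1)}$. Hence there are at most $2^{K^2-K+10}\le2^{(K+1)^2}\le n$ agents. Pad the market to $n$ agents, giving each new agent a new unit good with $p=q=0$, which is the only good she values. Split all goods into unit copies. There are at most $n$ of these, because $y$ allocates them all and gives each agent at most one unit. Add worthless goods with $p=q=0$ to reach $n$ goods.
\end{proof}

The leftover goods in this market are free, so both allocations extend to fractional perfect matchings without changing any utility.

\section{Discussion}
For classes containing the bounded linear utilities, the price of authority is determined by a condition on individual utility functions. In particular, the hypothesis of Theorem~\ref{thm:main} cannot be weakened within such classes. Theorem~\ref{thm:exact} does not apply to classes that exclude the bounded linear utilities; for instance, the homogeneous utilities have price of authority $1$.

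Two questions remain open. For WGS utilities and equal budgets, our results only place the loss between $\Omega(\sqrt n)$ and $O(n)$. For matching utilities, Theorem~\ref{thm:matching} settles the performance of Nash welfare, but we do not know whether some other allocation gives every agent a constant fraction of her best equilibrium utility.

\appendix
\section{Limits for arbitrary allocation rules}\label{sec:rules}
\thmrules*
\begin{proof}
All budgets are $1$.

(i) Take goods $0,1,\dots,n$ of unit supply, and let $u_k(w)=\min\{w_k,1\}+w_0$. Fix an agent $i$. Set $p_i=0$ and all other prices to $1$. Giving $e_i+e_0$ to agent $i$, and $e_k$ to each $k\ne i$, is a thrifty CE in which $i$ has utility $2$. On the other hand, the utilities in any allocation sum to at most $n+1$, so some agent gets at most $1+1/n$.

(ii) Let $n=3K$. Take goods $1,\dots,K$, each with supply $3K-1$, and put $c=K/2+1$. For $k=1,\dots,K$, agent $k$ has utility $\min\{c,\min_{l\ne k}w_l\}$. A further $K$ \emph{ascending} agents have utility
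\[
\min_{1\le l\le K}\bigl(1-3^{1-l}+2\cdot3^{-l}w_l\bigr)\,,
\]
and $K$ \emph{descending} agents have the same utility with the order of the goods reversed.

Fix $i\le K$ and let $p=e_i$. The following bundles are thrifty demands. Agent $i$ takes $c$ units of each good $l\ne i$. Each other agent $k\le K$ takes one unit of each good $l\ne k$. An ascending agent takes one unit of good $i$ and $3/2$ units of each good $l<i$, reaching her optimum $1-3^{-i}$. A descending agent does the same with the goods $l>i$. Good $i$ is sold exactly, and each other good is used in the amount $c+(K-2)+3K/2=3K-1$. So this is a thrifty CE in which agent $i$ has utility $c$.

In any allocation, one of the agents $2,\dots,K$ receives at most $(3K-1)/(K-1)\le5$ units of good $1$. Her utility is then at most $5\le(30/n)\,c$.
\end{proof}

\section{Examples}\label{sec:examples}
\begin{example}[Cross-substitutes and WGS, but not Gale-substitutes]\label{ex:strict}
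Let $u(w)=\min\{2t,1+t\}$, where $t=\sqrt{w_1w_2}$. The demand spends half of the budget on each good, so Theorem~\ref{thm:classes}(iii) applies. At prices $q$, one unit of $t$ costs $P=2\sqrt{q_1q_2}$. If $b=1$ and $0<P<1/2$, the unique Gale demand has $t=1/P-1$ and $y_2=(1-P)/(2q_2)$. Lowering the prices from $(1/16,1/4)$ to $(1/64,1/4)$ raises $y_2$ from $3/2$ to $7/4$. This violates (G1).
\end{example}

\begin{example}[All prices of authority in $[2,\infty)$ occur]\label{ex:tau}
For $0<a\le1/2$, let
\[
u(w)=\min\{w_1^aw_2^{1-a},\,w_1^{1-a}w_2^a\}\,,
\]
and let $\U$ consist of $u$ and the bounded linear utilities. Since $u$ is homogeneous, its demand and Gale demand coincide. They exist only at positive prices, and spend on good $j$ the budget share $p_j/(p_1+p_2)$, truncated to $[a,1-a]$.

Let $b=1$ and $\theta^*=(1-a)/a$. If $q_j>\theta^*p_j$, then $y_j\le(1-a)/q_j<a/p_j\le x_j$. So $u$ is $\theta^*$-cross-substitutes. For $1\le\theta<\theta^*$, take $p_1=1$ and $q_1\in(\theta,\theta^*)$, with $p_2$ large and $q_2$ small. Then $x_1=a<(1-a)/q_1=y_1$, and \eqref{eq:cross} fails. By Theorems~\ref{thm:classes}(i) and~\ref{thm:exact}, $R(\U)=1+\theta^*=1/a$.
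\end{example}

\begin{example}[WGS does not suffice]\label{ex:wgs}
Let $g(w)=w_2+\ln(1+w_1+w_2)$. Its demand at positive prices is unique and spends the whole budget. If $p_1\ge p_2$, everything is spent on good $2$. If $p_1<p_2$, the spending on good $2$ is
\[
\min\left\{b,\ \frac{p_2}{p_2-p_1}\,(b+2p_1-p_2)^+\right\}.
\]
This spending is non-decreasing in $p_1$ and non-increasing in $p_2$. Hence $g$ is WGS, and so is the utility function $g^\gamma$ for $0<\gamma\le1$.

For an integer $M\ge5$, let $N=M(M-4)$ and $\gamma=(\ln2)/(3M)$. Take unit budgets and
\[
s=\bigl(M(M+2),\,2NM\bigr)\,,\qquad p=\Bigl(\frac1{M(M+2)},\,\frac1M\Bigr)\,,\qquad q=\Bigl(\frac1{6M},\,\frac1{2M}\Bigr)\,.
\]
The agents are as follows.
\[
\begin{array}{c|c|c|c}
\text{number}&\text{utility}&x&y\\\hline
N&g^\gamma&(0,M)&(1,0)\\
N&w_2&(0,M)&(0,2M)\\
1&w_1&(M(M+2),0)&(6M,0)
\end{array}
\]
In the first row, $\nabla g(x)$ is proportional to $p$, and $\nabla\ln g^\gamma(y)=q$. Thus all the bundles $x$ are thrifty demands, and all the bundles $y$ are Gale demands. Both allocations exhaust the supply. There are $n=2N+1<2M^2$ agents, all with WGS utilities, and the last one has ratio $(M+2)/6=\Omega(\sqrt n)$.
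\end{example}

\begin{thebibliography}{99}\setlength\itemsep{0em}
\bibitem[Abebe et~al.(2020)]{ACGH20}
R.~Abebe, R.~Cole, V.~Gkatzelis, and J.~D. Hartline.
A truthful cardinal mechanism for one-sided matching. In \emph{SODA}, 2020. arXiv:1903.07797.

\bibitem[Chen and Teng(2009)]{CT09}
X.~Chen and S.-H. Teng.
Spending is not easier than trading: on the computational equivalence of Fisher and Arrow--Debreu equilibria. In \emph{ISAAC}, 2009.

\bibitem[Cheung et~al.(2025)]{CCT25}
Y.~K. Cheung, R.~Cole, and Y.~Tao.
Proportional response dynamics in gross substitutes markets. arXiv:2506.02852, 2025.

\bibitem[Eisenberg(1961)]{Eis61}
E.~Eisenberg.
Aggregation of utility functions. \emph{Management Science}, 7(4):337--350, 1961.

\bibitem[Eisenberg and Gale(1959)]{EG59}
E.~Eisenberg and D.~Gale.
Consensus of subjective probabilities: the pari-mutuel method. \emph{Annals of Mathematical Statistics}, 30(1):165--168, 1959.

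\bibitem[Garg et~al.(2023)]{GHV23}
J.~Garg, E.~Husi\'c, and L.~A. V\'egh.
An auction algorithm for market equilibrium with weak gross substitute demands. \emph{ACM Transactions on Economics and Computation}, 2023. arXiv:1908.07948.

\bibitem[Garg et~al.(2025)]{GTV25}
J.~Garg, Y.~Tao, and L.~A. V\'egh.
Approximating competitive equilibrium by Nash welfare. In \emph{SODA}, pages 2538--2559, 2025. arXiv:2402.09994.

\bibitem[Gul and Stacchetti(1999)]{GS99}
F.~Gul and E.~Stacchetti.
Walrasian equilibrium with gross substitutes. \emph{Journal of Economic Theory}, 87(1):95--124, 1999.

\bibitem[Hosseini and Vazirani(2022)]{HV22}
M.~Hosseini and V.~V. Vazirani.
Nash-bargaining-based models for matching markets: one-sided and two-sided; Fisher and Arrow--Debreu. In \emph{ITCS}, 2022. arXiv:2105.10704.

\bibitem[Hylland and Zeckhauser(1979)]{HZ79}
A.~Hylland and R.~Zeckhauser.
The efficient allocation of individuals to positions. \emph{Journal of Political Economy}, 87(2):293--314, 1979.

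\bibitem[Liu et~al.(2026)]{LTY26}
Z.~Liu, Y.~Tao, and Y.~Yan.
Settling the complexity of Hylland--Zeckhauser equilibria. arXiv:2606.06317, 2026.

\bibitem[Nash(1950)]{Nash50}
J.~Nash.
The bargaining problem. \emph{Econometrica}, 18(2):155--162, 1950.

\bibitem[Nesterov and Shikhman(2018)]{NS18}
Y.~Nesterov and V.~Shikhman.
Computation of Fisher--Gale equilibrium by auction. \emph{Journal of the Operations Research Society of China}, 6:349--389, 2018.

\bibitem[Sion(1958)]{Sion58}
M.~Sion.
On general minimax theorems. \emph{Pacific Journal of Mathematics}, 8(1):171--176, 1958.

\bibitem[Tr\"obst and Vazirani(2024)]{TV24}
T.~Tr\"obst and V.~V. Vazirani.
Cardinal-utility matching markets: the quest for envy-freeness, Pareto-optimality, and efficient computability. arXiv:2402.08851, 2024.

\bibitem[Vazirani and Yannakakis(2011)]{VY11}
V.~V. Vazirani and M.~Yannakakis.
Market equilibrium under separable, piecewise-linear, concave utilities. \emph{Journal of the ACM}, 58(3), 2011.
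\end{thebibliography}
\end{document}
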